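\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The inducibility of regular graphs with small codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pippenger and Golumbic showed in 1975 that every $k$-vertex graph $F$ has inducibility $i(F)\ge k!/(k^k-k)$, and asked when equality holds. Equality is known for almost all graphs, for certain explicit dense Cayley graphs and, since very recently, for long cycles.

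We show that for vertex-transitive graphs it follows from a local condition. Every connected vertex-transitive graph of degree $d\ge d_0$ in which any two vertices have at most $d/(\ln d)^{30}$ common neighbours satisfies $i(F)=k!/(k^k-k)$. Here $d_0$ is an absolute constant, and $k$ may be arbitrarily large in terms of $d$. The condition is best possible up to the power of the logarithm. More generally, the conclusion holds for every connected $d$-regular graph with $d\ge d_0$, with $s$ vertex orbits and with codegrees at most $d/(\ln (ds))^{30}$. For all these graphs we also determine the exact maximum number of induced copies when the order of the host is a power of $k$.
\end{abstract}

\section{Introduction}

For graphs $F$ and $G$, write $I(F,G)$ for the number of vertex sets of $G$ that induce a copy of $F$, and write $I(F,n)$ for its maximum over graphs $G$ with $n$ vertices. If $F$ has $k$ vertices, its \emph{inducibility} is
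\[
 i(F)\coloneqq\lim_{n\to\infty}I(F,n)\big/\tbinom nk .
\]
A \emph{blowup} of $F$ is obtained by replacing the vertices of $F$ with disjoint nonempty sets. Two sets are joined completely if the corresponding vertices are adjacent, and not at all otherwise. The graphs inside the sets are arbitrary. By iterating balanced blowups, Pippenger and Golumbic~\cite{PG} proved that
\begin{equation}\label{eq:PG}
 i(F)\ge \frac{k!}{k^k-k}.
\end{equation}
They asked which graphs attain this bound, and conjectured that all cycles of length at least five do.

The infinite families whose inducibility is known are mostly of two kinds. In the first, $F$ has many twins. For complete multipartite graphs, Brown--Sidorenko~\cite{BS} reduced the problem to a polynomial optimization. Liu--Ma--Zhu~\cite{LMZ} recently solved it for all Tur\'an graphs, confirming a conjecture of Bollob\'as--Egawa--Harris--Jin~\cite{BEHJ}. Large blowups of a fixed graph were treated by Hatami--Hirst--Norine~\cite{HHN} and Chen--Liu~\cite{CL}.

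In the second kind, equality holds in~\eqref{eq:PG}. Fox--Huang--Lee~\cite{FHL} proved this for almost all graphs (see also Yuster~\cite{Yus}), and Fox--Sauermann--Wei~\cite{FSW} proved it for random Cayley graphs of abelian groups. Kiem--Wei~\cite{KW} obtained explicit examples, among them the Paley graphs of large prime order. These arguments rest on two properties of $F$. Any two neighbourhoods differ in polynomially many vertices, and every embedding into $F$ of an almost spanning induced subgraph of $F$ extends to an automorphism. The first property fails for graphs of bounded degree, and the second has to be verified separately for each family.

Among sparse graphs, attention has centred on cycles. Balogh--Hu--Lidick\'y--Pfender~\cite{BHLP} settled the pentagon, and Kr\'al'--Norin--Volec~\cite{KNV} determined $i(C_k)$ up to a factor of two. Two recent papers~\cite{cyc1,cyc2} prove the conjecture for all sufficiently long cycles, and~\cite{cyc2} also determines the inducibility of long paths. We are not aware of another infinite family of connected graphs of bounded degree whose inducibility has been determined.

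We give a criterion for equality in~\eqref{eq:PG} that applies to graphs of bounded degree and requires no information about partial embeddings.

\subsection{Inducibility of graphs with small codegrees}

Let $\lambda(F)$ be the largest number of common neighbours of two distinct vertices of $F$. Let $s(F)$ be the number of orbits of $\mathrm{Aut}(F)$ on $V(F)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ with the following property. Suppose that $F$ is a connected $d$-regular graph on $k$ vertices with $d\ge d_0$ and
\begin{equation}\label{eq:hyp}
 \lambda(F)\le \frac{d}{\big(\ln (d\cdot s(F))\big)^{30}} .
\end{equation}
Then
\[
 i(F)=\frac{k!}{k^k-k}.
\]
Moreover, $I(F,n)\le (n^k-n)/(k^k-k)$ for every $n$, with equality whenever $n$ is a power of $k$.
\end{theorem}

The two extreme cases, $s(F)=1$ and the trivial bound $s(F)\le k$, give the following.

\begin{corollary}\label{cor:main}
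Let $F$ be a connected $d$-regular graph on $k$ vertices with $d\ge d_0$. Then $i(F)=k!/(k^k-k)$ in each of the following cases.
\begin{enumerate}
\item $F$ is vertex-transitive and $\lambda(F)\le d/(\ln d)^{30}$.
\item $\lambda(F)\le d/(2\ln k)^{30}$.
\end{enumerate}
\end{corollary}

Part (i) places no restriction on $k$. For each fixed $r$, it covers every connected $K_{2,r}$-free Cayley graph of sufficiently large degree, over any finite group. Examples are the hypercubes of large dimension, the Cayley graphs of large symmetric groups generated by all transpositions, and the $4$-cycle-free Ramanujan graphs of Lubotzky--Phillips--Sarnak~\cite{LPS} of large fixed degree. Part (ii) assumes no symmetry. It applies, for instance, to the incidence graph of every projective plane of large order.

The exponent $30$ has not been optimized, but a logarithmic factor is necessary.

\begin{proposition}\label{prop:sharp}
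There is a sequence of connected vertex-transitive graphs $F$, of degree $d\to\infty$ and order $k$, such that $\lambda(F)\le(1+o(1))d/\ln d$ and $i(F)\,k^k/k!\to\infty$.
\end{proposition}

\subsection{The structure of optimal hosts}

A \emph{weighting} of a graph $G$ is a function $\mu\colon V(G)\to[0,\infty)$ of total mass $k=|V(F)|$. For $A\subseteq V(G)$, put $\mu(A)\coloneqq\sum_{u\in A}\mu(u)$ and $\mu^A\coloneqq\prod_{u\in A}\mu(u)$. Define
\[
 \Lambda(G,\mu)\coloneqq\sum_{Y\subseteq V(G)\colon G[Y]\cong F}\mu^Y .
\]
A weighting is \emph{optimal} if it maximizes $\Lambda(G,\cdot)$. If $G$ contains an induced copy of $F$, then the optimal value is at least $1$. Theorem~\ref{thm:main} is a consequence of the following statement about all such hosts.

\begin{theorem}\label{thm:structure}
Let $F$ be as in Theorem~\ref{thm:main}, and let $G$ be any graph containing an induced copy of $F$. Then the support of every optimal weighting of $G$ induces a blowup of $F$.
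\end{theorem}

The proof has three steps. First, optimality alone shows that the host is an exact blowup, with no error term, wherever it is locally close to one. This confines all later errors to a region whose size is controlled by a single parameter $q$, the \emph{deficit}. Second, we use the regularity of $F$ to show that near-copies of $F$ in a host with small codegrees form a family of small VC-dimension. This takes the place of the extension property used in~\cite{FSW,KW}. Third, we plant a random copy of $F$ in a random sample of the host and deduce that $\ln\Lambda(G,\mu)\le-(1/2-o(1))q$ unless the host is a blowup.

Several ingredients are adapted from earlier work. Optimality conditions for Lagrangians go back to Motzkin--Straus~\cite{MS} and Frankl--R\"odl~\cite{FR}. Identifying vertices by their neighbours in a small sample is the signature method of~\cite{FHL,FSW}. The random signs in Claim~\ref{cl:signs} are modelled on arguments from sparse recovery~\cite{Tro}. The planting in Section~\ref{sec:global} is in the spirit of the proof of the spread lemma in~\cite{MNSZ}.

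\medskip
\noindent\textbf{Organization}: Section~\ref{sec:prelim} collects standard tools and the consequences of optimality. Sections~\ref{sec:local}, \ref{sec:count} and~\ref{sec:global} carry out the three steps above and prove Theorem~\ref{thm:structure}. Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp} are proved in Section~\ref{sec:ind}. Section~\ref{sec:remarks} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

Throughout Sections~\ref{sec:prelim}--\ref{sec:global}, the graph $F$ satisfies the hypotheses of Theorem~\ref{thm:main}. We write $\lambda=\lambda(F)$ and
\[
 L\coloneqq\ln(d\cdot s(F)),\qquad \kappa\coloneqq d/L^{28}.
\]
Since $\lambda\ge1$, we have $k>d\ge L^{30}$, $\ln d\le L$ and $\kappa\ge L^2\lambda$.

Asymptotic notation refers to $d\to\infty$, and all implied constants are absolute. The letter $\nu$ denotes a nonnegative quantity that is at most $e^{-cL^2}$ for some absolute constant $c>0$. It may change between occurrences. In particular, $d^{O(1)}\nu=\nu$. We write $N(u)$ for the neighbourhood of $u$ and $\deg_A(u)\coloneqq|N(u)\cap A|$.

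\subsection{Standard tools}

A vertex set is a \emph{module} if every vertex outside it is adjacent to all or none of it.

\begin{fact}\label{fact:module}
If $C$ is a module of a graph $G$, then every induced copy of $F$ in $G$ lies inside $C$ or has at most one vertex in $C$.
\end{fact}
\begin{proof}
Otherwise $F$ has a module $A\ne V(F)$ with $|A|\ge2$. The neighbours outside $A$ of a vertex $a\in A$ are shared by all of $A$, so $a$ has at least $d-\lambda$ neighbours in $A$. By connectivity, some $x\notin A$ is adjacent to all of $A$. Then $a$ and $x$ have at least $d-\lambda>\lambda$ common neighbours, a contradiction.
\end{proof}

We write $\Ent$ for entropy in natural logarithms. Gibbs' inequality states that $\Ent(X)\le-\E\ln Q(X)$ for every nonnegative function $Q$ of total sum at most $1$. A family \emph{shatters} a set $U$ if every subset of $U$ is the intersection of $U$ with a member of the family. For $x\ge0$ and $0<y\le1$ we have
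\begin{equation}\label{eq:binom}
 \sum_{i\le x}\tbinom ni\le y^{-x}(1+y)^n\le y^{-x}e^{yn}.
\end{equation}

\begin{fact}\label{fact:entropy}
Let $\Omega$ be a set of size $n$.
\begin{enumerate}
\item A family of subsets of $\Omega$ that shatters no set of size greater than $x$ has at most $\exp(L^2x+e^{-L^2}n)$ members.
\item A random subset $A$ of $\Omega$ satisfies $\Ent(A)\le L^2\,\E|A|+e^{-L^2}n$.
\item A random positive integer $J$ satisfies $\Ent(J)\le L^2\,\E\ln J+\nu$.
\end{enumerate}
\end{fact}
\begin{proof}
Put $y=e^{-L^2}$. By the Sauer--Shelah lemma~\cite{Sau,She}, the family in (i) has at most $\sum_{i\le x}\binom ni$ members, so~\eqref{eq:binom} applies. For (ii) and (iii), apply Gibbs' inequality with $Q(A)=y^{|A|}(1+y)^{-n}$ and with $Q(j)=j^{-L^2}/\zeta(L^2)$.
\end{proof}

We also use two classical inequalities. Harris' inequality~\cite{Har} says that increasing events in independent real random variables are positively correlated. Hoeffding's inequality~\cite{Hoe} says that $\Prob(|\sum_i a_i\xi_i|>t\sigma)\le2e^{-t^2/2}$ whenever the $\xi_i$ are independent uniform signs and $\sum_i a_i^2\le\sigma^2$.

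\subsection{Optimal weightings}

Fix a graph $G$ containing an induced copy of $F$, and an optimal weighting $\mu$. Delete the vertices of weight zero, and write $V=V(G)$ and $\Lambda=\Lambda(G,\mu)\ge1$. Let $Y$ be the vertex set of a random induced copy of $F$, chosen with probability $\mu^Y/\Lambda$.

\begin{lemma}\label{lem:opt}
The following statements hold.
\begin{enumerate}
\item $\Prob(u\in Y)=\mu(u)$ for every $u\in V$.
\item For every $S\subseteq V$ and every $f\colon V\to[0,\infty)$,
\begin{equation}\label{eq:hard}
 \E\Big[\one_{S\subseteq Y}\prod_{y\in Y\setminus S}f(y)\Big]\le\mu^S\exp\Big(|S|+\sum_{u\in V}(f(u)-1)\mu(u)\Big).
\end{equation}
\item $\Prob(Y\subseteq A)\le(\mu(A)/k)^k$ for every $A\subseteq V$, and $G$ is connected.
\item $|\mu(N(u))-d|\le2\sqrt d$ for every $u\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
At the maximum, all partial derivatives of the homogeneous polynomial $\Lambda(G,\cdot)$ are equal. By Euler's identity they equal $\Lambda$, which gives (i).

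By homogeneity, the value of this polynomial at any nonnegative function of total mass $w$ is at most $\Lambda(w/k)^k\le\Lambda e^{w-k}$. Take the function equal to $1$ on $S$ and to $f\mu$ elsewhere. Its value is at least $\Lambda/\mu^S$ times the left side of~\eqref{eq:hard}, and this gives (ii).

Taking $\one_A\mu$ instead gives the inequality in (iii). If $A$ is a component of $G$, then $\Prob(Y\subseteq A)=\mu(A)/k$ by (i), so $\mu(A)=k$.

For (iv), apply (ii) with $S=\{u\}$, with $f=1+\varepsilon$ on $N(u)$ and $f=1$ elsewhere. This gives $d\ln(1+\varepsilon)\le1+\varepsilon\mu(N(u))$. Now take $\varepsilon=\pm d^{-1/2}$ and use $\ln(1+\varepsilon)\ge\varepsilon-\varepsilon^2$.
\end{proof}

We often use the following special cases of~\eqref{eq:hard}, valid for all $S,A\subseteq V$:
\begin{equation}\label{eq:avoid}
 \Prob(S\subseteq Y)\le e^{|S|}\mu^S,\qquad
 \Prob\big(S\subseteq Y,\ (Y\setminus S)\cap A=\varnothing\big)\le e^{|S|-\mu(A)}\mu^S .
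\end{equation}
Define $\rho(u,w)\coloneqq\Prob(u,w\in Y)/(\mu(u)\mu(w))$ for $u\ne w$, and $\rho(u,u)\coloneqq0$. Put $T\coloneqq1-\rho$.

\begin{lemma}\label{lem:psd}
There are unit vectors $\varphi(u)$, $u\in V$, with $T(u,w)=\langle\varphi(u),\varphi(w)\rangle$. In particular, $\|\varphi(u)-\varphi(w)\|^2=2\rho(u,w)$. Moreover,
\begin{equation}\label{eq:T2}
 \sum_{w\in V}T(u,w)^2\mu(w)\le1\qquad\text{for every }u\in V.
\end{equation}
\end{lemma}
\begin{proof}
View $\rho$ and $T$ as self-adjoint operators on $L^2(\mu)$. Since $\sum_w\rho(u,w)\mu(w)=k-1$, the operator $T$ fixes the constants. If $g$ is orthogonal to the constants, then
\[
 \Lambda(G,(1+\varepsilon g)\mu)=\Lambda\cdot\big(1+\tfrac12\varepsilon^2\langle g,\rho g\rangle+O_g(\varepsilon^3)\big).
\]
Optimality gives $\langle g,Tg\rangle=-\langle g,\rho g\rangle\ge0$. Hence $T$ is positive semidefinite, and $T(u,u)=1$ yields the unit vectors.

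For every $g$, the variance of $\sum_{y\in Y}g(y)$ equals $\|g\|^2-\langle g,Tg\rangle$. So the eigenvalues of $T$ lie in $[0,1]$, and $T-T^2$ is positive semidefinite. Its kernel is therefore nonnegative on the diagonal, which is~\eqref{eq:T2}.
\end{proof}

\begin{definition}
Vertices $u,w\in V$ are \emph{close} if $\mu(N(u)\cap N(w))\ge\kappa$. Let $B(u)$ be the set of vertices close to $u$, so that $u\in B(u)$, and let $m(u)\coloneqq\mu(B(u))$. The \emph{deficit} is
\[
 q\coloneqq\sum_{u\in V}\mu(u)\,(1-m(u))_+,\qquad\text{where }x_+\coloneqq\max\{x,0\}.
\]
\end{definition}

\begin{lemma}\label{lem:close}
If $|S|\le4$ and $S$ contains two distinct close vertices, then $\Prob(S\subseteq Y)\le\nu\mu^S$. Consequently, $\|\varphi(u)-\varphi(w)\|\le\nu$ for $w\in B(u)$, and $m(u)\le1+\nu$ for every $u$.
\end{lemma}
\begin{proof}
Apply~\eqref{eq:hard} with $f=1/2$ on the common neighbourhood of the close pair and $f=1$ elsewhere. A copy containing the pair has at most $\lambda$ vertices in this set. Hence $\Prob(S\subseteq Y)\le2^\lambda e^{4-\kappa/2}\mu^S\le\nu\mu^S$. The other assertions follow from Lemma~\ref{lem:psd}.
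\end{proof}

\section{The local structure of an optimal host}\label{sec:local}

Let $\eta\coloneqq d^{-10}$. Call a vertex $u$ \emph{full} if $m(u)\ge1-\eta$, and \emph{loose} otherwise. The loose vertices have total mass at most $q/\eta$.

\subsection{Classes}

If $u$ is full, then~\eqref{eq:T2} and Lemma~\ref{lem:close} give
\begin{equation}\label{eq:tail}
 \sum_{z\notin B(u)}T(u,z)^2\mu(z)\le2\eta .
\end{equation}
Let $u$ and $w$ be full. The function $T(u,\cdot)$ varies by at most $\nu$ on $B(w)$. If $B(u)\cap B(w)\neq\varnothing$, then $T(u,\cdot)\ge1-\nu$ on $B(w)$, and so $\mu(B(w)\setminus B(u))\le3\eta$. If $B(u)\cap B(w)=\varnothing$, then~\eqref{eq:tail} gives $|T(u,w)|\le2\sqrt\eta$.

It follows that the condition $B(u)\cap B(w)\ne\varnothing$ is an equivalence relation on the full vertices. We call its equivalence classes simply \emph{classes}. On a class $C$, the vector $\varphi$ varies by at most $\nu$. Therefore $\mu(C)\le1+\nu$, and $\mu(C\setminus B(u))\le3\eta$ for each $u\in C$.

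\begin{lemma}\label{lem:adj}
If $u$ is full, then $|\mu(N(u)\setminus B(u))-d|\le5d^{-2}$. If $w$ is a full vertex in a different class, then
\[
 \big|\mu(N(u)\cap B(w))-\one_{uw\in E(G)}\big|\le10d^{-2}.
\]
\end{lemma}
\begin{proof}
Let $S$ be $\{u\}$ or $\{u,w\}$. Put $B=\bigcup_{v\in S}B(v)$, $A=N(u)\setminus B$ and $d'=d-\deg_S(u)$. We have $\Prob(S\subseteq Y)\ge(1-2\sqrt\eta)\mu^S$. Summing the bound of Lemma~\ref{lem:close} over a further vertex of $B$ shows that
\[
 \Prob(Y\cap B=S)\ge(1-3\sqrt\eta)\mu^S .
\]
On this event, $Y$ has exactly $d'$ vertices in $A$. Apply~\eqref{eq:hard} with $f=0$ on $B$, $f=1+\varepsilon$ on $A$ and $f=1$ elsewhere. Since $\mu(B)\ge|S|-2\eta$, we obtain
\[
 d'\ln(1+\varepsilon)\le\varepsilon\mu(A)+4\sqrt\eta .
\]
Taking $\varepsilon=\pm d^{-3}$ gives $|\mu(A)-d'|\le5d^{-2}$. The case $S=\{u\}$ is the first assertion. Subtracting the two cases gives the second.
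\end{proof}

When $w$ varies within its class, $\mu(N(u)\cap B(w))$ changes by at most $6\eta$. So Lemma~\ref{lem:adj} shows that two classes are joined either completely or not at all. This defines the \emph{class graph}, in which distances between classes are measured. The sets $B(w)$ from different classes are disjoint, so the same lemma shows that the class graph has maximum degree at most $d$.

\begin{definition}
A class $C$ is \emph{sound} if $\mu(C)\ge1-\eta$ and $\sum\mu(u)\mu(z)\le\eta$, where the sum runs over the edges $uz$ with $u\in C$ and $z$ loose. It is \emph{exact} if all classes within distance $3$ of $C$ are sound.
\end{definition}

\begin{lemma}\label{lem:sound}
A sound class has exactly $d$ neighbours in the class graph, and its vertices are pairwise close. The number of classes that are not sound is at most $d^{22}q$.
\end{lemma}
\begin{proof}
Let $C$ be sound. Some $u\in C$ has loose neighbours of total mass at most $2\eta$. Apart from mass $5\eta$, the set $N(u)\setminus B(u)$ thus consists of the classes adjacent to $C$, each of mass at most $1+\nu$. By Lemma~\ref{lem:adj} there are at least $d$ of these. Choose a vertex $w$ in each. Any two vertices of $C$ have common neighbours of mass at least $1/2$ in each of the $d$ disjoint sets $B(w)$, so they are close.

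By Lemma~\ref{lem:opt}(iv), at most $2dq/\eta^2$ classes violate the second condition for soundness. Now suppose that $\mu(C)<1-\eta$, and let $\hat C=\bigcup_{u\in C}B(u)$. These sets are disjoint for different classes, and $\hat C\setminus C$ consists of loose vertices. So at most $2q/\eta^2$ classes have $\mu(\hat C\setminus C)>\eta/2$. In each remaining class, $\mu(C)\ge1/2$ and $m(u)<1-\eta/2$ for all $u\in C$. Such a class contributes at least $\eta/4$ to $q$, so there are at most $4q/\eta$ of them.
\end{proof}

\subsection{Exact classes}

The next lemma excludes even a single exceptional vertex, however small its weight.

\begin{lemma}\label{lem:exact}
No loose vertex is adjacent to a vertex of an exact class. In particular, every exact class is a module of $G$.
\end{lemma}
\begin{proof}
Suppose that $C$ is exact, $u\in C$, and $w$ is a loose neighbour of $u$.

\begin{claim}\label{cl:miss}
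Let $S$ be $\{w\}$ or $\{u,w\}$, and let $C'$ be $C$ or a class adjacent to $C$. Then
\[
 \Prob(S\subseteq Y,\ Y\cap C'=\varnothing)=O(d\eta)\,\mu^S .
\]
\end{claim}
\begin{proof}
Let $C_1,\dots,C_d$ be the classes adjacent to $C'$. The neighbours of $w$ in $\bigcup_iC_i$ have mass less than $\kappa$. Indeed, otherwise $C'\subseteq B(w)$, and $w$ would be full. Hence $A=\bigcup_iC_i\setminus N(w)$ has mass at least $d/2$, and it is disjoint from $S$. By~\eqref{eq:avoid}, the probability that $S\subseteq Y$ and $Y\cap A=\varnothing$ is at most $\nu\mu^S$.

Suppose now that $S\subseteq Y$, that $Y\cap C'=\varnothing$, and that $y\in Y\cap A$. The vertex $y$ has $d$ neighbours in $Y$, none of which is $w$. Only $d-1$ classes other than $C'$ are adjacent to the class of $y$. So one of the following holds.
\begin{itemize}
\item The vertex $y$ has a loose neighbour $z\in Y\setminus S$. Summing~\eqref{eq:avoid} over the pairs $(y,z)$ and using the soundness of the $C_i$, we see that this has probability at most $e^4d\eta\,\mu^S$.
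\item Some class within distance $3$ of $C$ contains two vertices of $Y$. These are close, by Lemma~\ref{lem:sound}. There are $O(d^3)$ such classes, so Lemma~\ref{lem:close} bounds the probability by $\nu\mu^S$.\qedhere
\end{itemize}
\end{proof}

The claim with $S=\{w\}$ and $C'=C$ gives $\sum_{v\in C}\rho(v,w)\mu(v)\ge1-O(d\eta)$. Since $\varphi$ varies by at most $\nu$ on $C$, it follows that $\rho(u,w)\ge1/2$. Now apply the claim with $S=\{u,w\}$ to each of the $d$ classes adjacent to $C$. With probability at least $(1/2-O(d^2\eta))\mu^S>0$, the set $Y$ contains $u$, $w$ and a vertex from each of these classes. Then $u$ has degree at least $d+1$ in $G[Y]$, a contradiction.
\end{proof}

Call $Y$ \emph{nested} if it lies inside an exact class. By Lemma~\ref{lem:opt}(iii), the probability $p_0$ of this event satisfies
\begin{equation}\label{eq:nested}
 p_0\le2k(2/k)^k\le k^{-2}e^{-k}.
\end{equation}
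By Fact~\ref{fact:module}, a copy that is not nested has at most one vertex in each exact class. If such a copy meets an exact class whose neighbours are all exact, then by regularity it meets all $d$ of these neighbours. We refer to this as \emph{propagation}.

Let $W_j$ be the union of the loose vertices and the classes within distance $j$ of a class that is not sound. The classes outside $W_3$ are precisely the exact ones. Put
\[
 W\coloneqq W_5,\qquad Y^*\coloneqq\{y\in Y\colon B(y)\cap Y=\{y\}\}.
\]
Delete the classes in $W_4$ from the class graph. Let $\mathcal K$ be the set of components of the resulting graph that contain a class outside $W$. Say that $K\in\mathcal K$ is \emph{missed} if $Y^*$ meets none of its classes, and write $|K|$ for the number of its classes.

\begin{lemma}\label{lem:localize}
If $W=\varnothing$, then $G$ is a blowup of $F$. If $W\ne\varnothing$, then the following statements hold.
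\begin{enumerate}
\item $q\ge d^{-22}$, $\mu(W)\le d^{29}q$ and $|\mathcal K|\le d^{29}q$.
\item If $z\notin W_4$, then $B(z)$ is the class of $z$, and $m(z)\le1+kp_0$.
\item $\Prob(y\in Y\setminus Y^*)\le\nu\mu(y)$ for every $y\in V$, and $\E|Y\setminus Y^*|\le\nu q$.
\item If $K\in\mathcal K$ is not missed, then $Y^*$ meets all its classes. Moreover, $\E\sum_{K\text{ missed}}|K|\le\nu q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $W=\varnothing$. Then $G$ is a blowup of the class graph, which is connected. By~\eqref{eq:nested}, some copy is not nested. By propagation it has exactly one vertex in every class, so the class graph is isomorphic to $F$.

Now let $W\ne\varnothing$. If some class is not sound, then $q\ge d^{-22}$ by Lemma~\ref{lem:sound}. Otherwise there is a loose vertex and all classes are exact. Lemma~\ref{lem:exact} and the connectivity of $G$ then show that all vertices are loose, so $q\ge k\eta$. The set $W$ contains at most $d^{28}q$ classes, which bounds $\mu(W)$. By connectivity and Lemma~\ref{lem:exact}, each $K\in\mathcal K$ is adjacent to a class in $W_4$. This bounds $|\mathcal K|$ and proves (i). Note that $k^2p_0\le\nu q$.

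Let $z\notin W_4$ lie in the class $C$. Then $C\subseteq B(z)$ by Lemma~\ref{lem:sound}. A vertex $w\in B(z)$ shares with $z$ a neighbour outside $C$, since $\mu(C)<\kappa$. This neighbour lies in an exact class. So $w$ is full, and hence $w\in C$. Also $\mu(C)=\E|Y\cap C|\le1+kp_0$. This proves (ii).

The first bound in (iii) follows from Lemma~\ref{lem:close}. If $Y$ is not nested, then $Y\setminus Y^*\subseteq W_4$ by (ii). Hence $\E|Y\setminus Y^*|\le\nu\mu(W)+kp_0\le\nu q$.

If $Y$ is nested, then $Y^*=\varnothing$ and every component is missed. Otherwise $Y^*$ agrees with $Y$ outside $W_4$, and propagation gives the first assertion of (iv). Each $K\in\mathcal K$ has $|K|\ge d$ and mass at least $|K|/2$. By~\eqref{eq:avoid}, it is missed with probability at most $e^{-|K|/2}+p_0$. The expectation in (iv) is therefore at most $|\mathcal K|de^{-d/2}+2kp_0\le\nu q$.
\end{proof}

\section{Near-copies in a host with small codegrees}\label{sec:count}

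This section does not involve $G$. Put
\[
 D\coloneqq20L^2d,\qquad \kappa'\coloneqq10L^2\kappa=10d/L^{26}.
\]
Let $\Gamma$ be a graph with maximum degree at most $D$ in which any two vertices have at most $\kappa'$ common neighbours. A set $Z\subseteq V(\Gamma)$ is \emph{admissible} if $\Gamma[Z]$ is isomorphic to an induced subgraph of $F$. A vertex $z\in V(\Gamma)$ is \emph{irregular for $Z$} if
\[
 |\deg_Z(z)-d|>d/L^{14},\qquad\text{or}\qquad z\in Z\text{ and }\deg_Z(z)\ne d .
\]
Otherwise it is \emph{regular for $Z$}. Let $b(Z)$ be the number of vertices that are irregular for $Z$. Define the \emph{cost} of $Z$ by
\[
 c(Z)\coloneqq L^{-7}\,|V(\Gamma)\setminus Z|+d^2\,b(Z).
\]

\begin{proposition}\label{prop:vc}
For every $x\ge0$, the family of admissible sets of cost at most $x$ shatters no set of size greater than $x$.
\end{proposition}
\begin{proof}
Denote the family by $\mathcal Z$, and suppose that it shatters a set $U$ of size $n>x$. Every $Z\in\mathcal Z$ omits at most $nL^7$ vertices of $\Gamma$ and has $b(Z)\le n/d^2$. Let
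\[
 X\coloneqq\{v\in V(\Gamma)\colon\deg_U(v)>L^6\},\qquad\text{so that}\qquad |X|\le nD/L^6=20nd/L^4 .
\]
We first use the regularity of $F$ to show that almost all edges at $U$ go to $X$.

\begin{claim}\label{cl:signs}
We have $\sum_{u\in U}|N(u)\setminus X|=O(nd/L)$.
\end{claim}
\begin{proof}
Let $a(u,z)\coloneqq|(N(u)\cap N(z))\setminus X|$. Choose independent uniform signs $\xi_u$ for $u\in U$, and define
\[
 f(v)\coloneqq\one_{v\notin X}\sum_{u\in N(v)\cap U}\xi_u,\qquad g(z)\coloneqq\sum_{u\in U\setminus\{z\}}\xi_u\,a(u,z).
\]
Then $|f|\le L^6$, and
\begin{equation}\label{eq:fg}
 \sum_{v\in N(z)}f(v)=\one_{z\in U}\,\xi_z\,|N(z)\setminus X|+g(z).
\end{equation}
For every $z$ we have $\sum_{u\in U}a(u,z)\le DL^6$, and hence
\[
 \sum_{u\in U\setminus\{z\}}a(u,z)^2\le\kappa'DL^6=200d^2/L^{18}.
\]
By Hoeffding's inequality, $\Prob(|g(z)|>15d/L^8)\le\nu$. Moreover, $|g|\le DL^6$, and $g$ vanishes outside a fixed set of at most $nD^2$ vertices. So we can fix the signs in such a way that
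\begin{equation}\label{eq:g}
 \sum_{z\colon|g(z)|>15d/L^8}|g(z)|\le n .
\end{equation}

Choose $Z^+,Z^-\in\mathcal Z$ with $Z^\pm\cap U=\{u\colon\xi_u=\pm1\}$, and let $h=\one_{Z^+}-\one_{Z^-}$. Then $h=\xi$ on $U$, and $h$ is nonzero on at most $2nL^7$ vertices. Multiplying~\eqref{eq:fg} by $h(z)$ and summing over $z$ gives
\[
 \sum_{u\in U}|N(u)\setminus X|=\sum_vf(v)\big(\deg_{Z^+}(v)-\deg_{Z^-}(v)\big)-\sum_zh(z)g(z).
\]
By~\eqref{eq:g}, the last sum has absolute value at most $30nd/L+n$.

It remains to bound the first sum on the right. The vertices that are irregular for $Z^+$ or $Z^-$ contribute at most $2(n/d^2)L^6D\le n$. Any other vertex contributes $0$ if it lies in $Z^+\cap Z^-$, and at most $2d/L^8$ otherwise. At most $2nL^7$ vertices lie outside $Z^+\cap Z^-$, so the claim follows.
\end{proof}

Next we show that a small sample of $X$ determines most of $Z\cap U$. For $Z\in\mathcal Z$ and $S\subseteq Z$, define
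\[
 \mathcal N(Z,S)\coloneqq\{N(y)\cap S\colon y\in Z\}\setminus\{\varnothing\},
\]
and let $U(Z,S)$ be the set of those $u\in U$ for which $N(u)\cap S$ is nonempty and contained in a member of $\mathcal N(Z,S)$.

\begin{claim}\label{cl:sample}
For every $Z\in\mathcal Z$ there is a set $S\subseteq Z\cap X$ of at most $60n/L^2$ vertices, all regular for $Z$, such that $U(Z,S)$ and $Z\cap U$ differ in $O(n/L)$ elements.
\end{claim}
\begin{proof}
Call $u\in U$ \emph{rich} if $u$ and all its neighbours are regular for $Z$, and $|N(u)\setminus X|\le d/4$. By Claim~\ref{cl:signs} and the bound on $b(Z)$, all but $O(n/L)$ vertices of $U$ are rich. A rich vertex has at least $d/2$ regular neighbours in $Z\cap X$.

Put each regular vertex of $Z\cap X$ into $S$ independently with probability $L^2/d$. Then $\E|S|\le20n/L^2$. Let $u$ be rich. If $u\in Z$, then $u\in U(Z,S)$ unless $N(u)\cap S=\varnothing$, which has probability at most $e^{-L^2/2}$. If $u\notin Z$ and $u\in U(Z,S)$, then $N(u)\cap S\subseteq N(y)$ for one of the at most $D^2$ vertices $y\ne u$ that share a neighbour with $u$. For each such $y$, this requires $S$ to avoid at least $d/2-\kappa'\ge d/4$ specified candidates. So the probability is at most $D^2e^{-L^2/4}$.

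Thus the expected number of misclassified rich vertices is at most $\nu n$. Markov's inequality gives the required $S$.
\end{proof}

\begin{claim}\label{cl:describe}
The pairs $(S,\mathcal N(Z,S))$ arising in Claim~\ref{cl:sample} number at most $\exp(O(n/L))$.
\end{claim}
\begin{proof}
By~\eqref{eq:binom} with $y=1/d$, there are $\exp(O(n/L))$ choices for $S$. Fix $S$, and let $\iota$ be an induced embedding of $\Gamma[Z]$ into $F$. Each $v\in S$ has $d$ neighbours in $Z$, so all neighbours of $\iota(v)$ in $F$ lie in $\iota(Z)$. Consequently, $\mathcal N(Z,S)$ consists of the nonempty sets $\iota^{-1}(N_F(w))\cap S$ with $w\in V(F)$.

Join two vertices of $S$ if they have a common neighbour in $Z$, and take a rooted spanning tree of each component of this auxiliary graph. Every member of $\mathcal N(Z,S)$ lies in one component. The members in a given component are determined by the restriction of $\iota$ to it. They do not change if this restriction is composed with an automorphism of $F$. So we may assume, separately for each component, that the root is mapped to a fixed representative of one of the $s(F)$ orbits.

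For a vertex that is not a root, there are at most $D^2$ choices for its parent, and at most $d^2$ choices for its image given the image of the parent. Hence there are at most $(s(F)+D^2d^2)^{|S|}=\exp(O(L|S|))=\exp(O(n/L))$ possibilities.
\end{proof}

The pair $(S,\mathcal N(Z,S))$ determines $U(Z,S)$. By~\eqref{eq:binom} with $y=1/L$, there are $\exp(O(n\ln L/L))$ ways of changing $O(n/L)$ elements of a subset of $U$. So $Z\cap U$ takes at most $\exp(O(n\ln L/L))<2^n$ values as $Z$ ranges over $\mathcal Z$. This contradicts the choice of $U$.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:global}

By Lemma~\ref{lem:localize}, it suffices to derive a contradiction from $W\ne\varnothing$. We assume this throughout the section, and show that $\Lambda<1$.

\subsection{Preparations}

Let $M\coloneqq L^2$. Give the vertices independent exponential clocks $\tau_z$, where $\tau_z$ has rate $\mu(z)$. Let $R$ be the set of vertices $z$ such that
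\begin{itemize}
\item $\tau_z<\tau_w$ for every $w\in B(z)\setminus\{z\}$, and
\item $\tau_z\le M$ if $z\in W$.
\end{itemize}
No two vertices of $R$ are close. In particular, $R$ has at most one vertex in each sound class. Denote this law of the clocks by $\Prob_0$. Then
\begin{equation}\label{eq:pz}
 p(z)\coloneqq\Prob_0(z\in R)=
 \begin{cases}\mu(z)\big(1-e^{-Mm(z)}\big)/m(z),& z\in W,\\ \mu(z)/m(z),& z\notin W.\end{cases}
\end{equation}

We now couple $R$ with $Y$: first choose $Y$, and then choose the clocks according to $\Prob_0(\,\cdot\mid Y^*\subseteq R)$. From here on, $\Prob$ and $\E$ refer to this joint distribution.

No two vertices of $Y^*$ are close. So each event $\{y\in R\}$ with $y\in Y^*$ is decreasing in the clocks on $Y^*$ and increasing in all other clocks. Harris' inequality gives $\Prob_0(Y^*\subseteq R)\ge\prod_{y\in Y^*}p(y)$. The mutual information between $Y$ and $R$ is at most the expected relative entropy of the conditional law of $R$ with respect to any fixed law. Taking that law to be $\Prob_0$, we obtain
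\begin{equation}\label{eq:info}
 \Ent(Y)-\Ent(Y\mid R)\le-\E\ln\Prob_0(Y^*\subseteq R)\le-\E\sum_{y\in Y^*}\ln p(y).
\end{equation}

A vertex of $R\setminus Y^*$ is not close to any vertex of $Y^*$, and the clocks of such vertices are unaffected by the conditioning. Hence, given $Y$, the set $R\setminus Y^*$ has the following description.
\begin{itemize}
\item Inside $W$, it is contained in a random set that includes each $z$ independently, with probability at most $M\mu(z)$. This probability is $0$ if $B(z)$ meets $Y^*$.
\item Outside $W$, it has one vertex from each class that $Y^*$ does not meet. These are chosen independently of each other and of the set above, and $z$ is chosen with probability at most $2\mu(z)$.
\end{itemize}
Combine this description with~\eqref{eq:hard}, and sum over the possible values of $S\cap Y^*$. For every $S\subseteq V$ and every $f\ge1$, we get
\begin{equation}\label{eq:moment}
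 \E\Big[\one_{S\subseteq R}\prod_{z\in R\setminus S}f(z)\Big]\le(2M)^{|S|}\mu^S\exp\Big(2M\sum_{u\in V}(f(u)-1)\mu(u)\Big).
\end{equation}

Call $z\in R$ \emph{crowded} if $\deg_R(z)>D$, or if $z$ and some other vertex of $R$ have more than $\kappa'$ common neighbours in $R$. Let $R^\circ$ be the set of vertices of $R$ that are not crowded, and let $Y^\circ\coloneqq Y^*\cap R^\circ$. The graph $\Gamma=G[R^\circ]$ satisfies the assumptions of Section~\ref{sec:count}, and $Y^\circ$ is admissible in it.

\begin{lemma}\label{lem:sample}
The following statements hold.
\begin{enumerate}
\item No vertex outside $W_4$ is crowded, and $\E\sum_{z\text{ crowded}}(1+\deg_R(z))\le\nu q$.
\item $\E\,b(Y^\circ)\le\nu q$.
\item $\E|R^\circ\setminus Y^\circ|\le2L^2q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z\in R\setminus W_4$. Its neighbours in $R$ lie in $d$ exact classes, at most one in each. Suppose that another vertex $z'\in R$ is adjacent to $j$ of them. Then $z'$ is adjacent to all of the corresponding $j$ classes. Since $z$ and $z'$ are not close, $j<2\kappa\le\kappa'$. So $z$ is not crowded.

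For $j>D$ we have $1+j\le2^{j-D/2}$. Apply~\eqref{eq:moment} with $S=\{z\}$, with $f=2$ on $N(z)$ and $f=1$ elsewhere. It shows that the vertices with $\deg_R(z)>D$ contribute at most
\[
 2M\mu(W)\,2^{-10Md}e^{4Md}\le\nu q
\]
to the expectation in (i). Every other crowded vertex $z$ is the start of a path $zxz'$ in $R$ such that $z$ and $z'$ are not close and have more than $\kappa'-1$ further common neighbours in $R$. Apply~\eqref{eq:moment} with $S=\{z,x,z'\}$ and with $f=2$ on $N(z)\cap N(z')$. These vertices contribute at most
\[
 (D+1)(2M)^3\mu(W)(2d)^2\,2^{1-10M\kappa}e^{2M\kappa}\le\nu q .
\]
This proves (i).

For (ii), let $z\in R^\circ$ be irregular for $Y^\circ$. If $z\notin W$, then its class lies in a missed component, by (i) and Lemma~\ref{lem:localize}(iv). The expected number of such vertices is at most $\nu q$. If $z\in W$, then one of the following holds.
\begin{itemize}
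\item The vertex $z$ has a crowded neighbour. By (i), the expected number of such $z$ is at most $\nu q$.
\item The vertex $z$ has a neighbour in $Y\setminus Y^*$. Given $Y$, each vertex of $Y$ has at most $d+2Md$ neighbours in $R$ in expectation. By Lemma~\ref{lem:localize}(iii), the expected number of such $z$ is at most $\nu q$.
\item We have $z\notin Y$ and $|\deg_Y(z)-d|>d/L^{14}$. Apply~\eqref{eq:hard} with $S=\varnothing$ and $f=1\pm L^{-14}/4$ on $N(z)$. Together with Lemma~\ref{lem:opt}(iv) and Markov's inequality, it bounds the probability of this deviation by $2\exp(-\Omega(d/L^{28}))\le\nu$. Given $Y$, the vertex $z\notin Y$ lies in $R$ with probability at most $M\mu(z)$. So the expected number of such $z$ is at most $M\mu(W)\nu\le\nu q$.
\end{itemize}

For (iii), note that $\rho\le\nu$ on $B(z)\times B(z)$, by Lemmas~\ref{lem:psd} and~\ref{lem:close}. Inclusion--exclusion gives $\Prob(Y\cap B(z)\ne\varnothing)\ge m(z)-\nu$. By Lemma~\ref{lem:localize}(iii), the same bound holds for $Y^*$. Therefore
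\[
 \E|R\setminus Y^*|\le\sum_{z\in W}M\mu(z)\big((1-m(z))_++\nu\big)+\E\sum_{K\text{ missed}}|K|\le Mq+\nu q .
\]
Since $R^\circ\setminus Y^\circ\subseteq R\setminus Y^*$, this proves (iii).
\end{proof}

\subsection{The entropy estimate}

\begin{proof}[\bf Proof of Theorem~\ref{thm:structure}]
By the definition of $Y$, we have $\ln\Lambda=\Ent(Y)+\E\sum_{y\in Y}\ln\mu(y)$. Hence~\eqref{eq:info} gives
\begin{equation}\label{eq:three}
 \ln\Lambda\le\E\sum_{y\in Y^*}\ln\frac{\mu(y)}{p(y)}+\Ent(Y^*\mid R)+\Big(\Ent(Y\mid Y^*)+\E\sum_{y\in Y\setminus Y^*}\ln\mu(y)\Big).
\end{equation}
We bound the three terms in turn.

\begin{claim}\label{cl:gain}
The first term in~\eqref{eq:three} is at most $-q/2+\nu q$.
\end{claim}
\begin{proof}
Write $m=m(y)$ and use~\eqref{eq:pz}. If $y\notin W$, then
\[
 \ln(\mu(y)/p(y))\le m-1\le-(1-m)_++kp_0 .
\]
If $y\in W$ and $m\ge1/2$, then $\ln(\mu(y)/p(y))\le m-1+2e^{-M/2}\le-(1-m)_++\nu$. If $y\in W$ and $m<1/2$, then the inequality $x/(1-e^{-x})\le1+x$ gives
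\[
 \ln(\mu(y)/p(y))\le\ln(m+1/M)\le-(1-m)/2 .
\]
Since $\Prob(y\in Y)=\mu(y)$, the first term is at most $-q/2+\E|Y\setminus Y^*|+\nu\mu(W)+k^2p_0$. Now apply Lemma~\ref{lem:localize}.
\end{proof}

\begin{claim}\label{cl:cost}
We have $\Ent(Y^*\mid R)=O(q/L)$.
\end{claim}
\begin{proof}
Given $R$, the set $Y^*$ is determined by three pieces of data: its crowded vertices, the set of missed components, and $Y^\circ\cap W$. The first has conditional entropy at most $\E|R\setminus R^\circ|\le\nu q$. The second has entropy at most $\nu q$, by Fact~\ref{fact:entropy}(ii) and Lemma~\ref{lem:localize}.

For the third, fix $R$ and list the sets $Z\cap W$, with $Z$ admissible in $\Gamma=G[R^\circ]$, in increasing order of the least cost of such a $Z$. Let $J$ be the position of $Y^\circ\cap W$ in this list. Proposition~\ref{prop:vc} and Fact~\ref{fact:entropy}(i) give
\[
 \ln J\le L^2c(Y^\circ)+e^{-L^2}|R\cap W| .
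\]
We have $\E\,c(Y^\circ)=O(q/L^5)$ by Lemma~\ref{lem:sample}, and $\E|R\cap W|\le2M\mu(W)$ by~\eqref{eq:moment}. Using Fact~\ref{fact:entropy}(iii) and $q\ge d^{-22}$, we conclude that
\[
 \Ent(Y^\circ\cap W\mid R)\le\Ent(J)\le L^2\,\E\ln J+\nu=O(q/L).\qedhere
\]
\end{proof}

\begin{claim}\label{cl:rest}
The third term in~\eqref{eq:three} is at most $\nu q$.
\end{claim}
\begin{proof}
Consider the following random attempt to recover $Y$ from $Y^*$. If $Y^*=\varnothing$, begin by choosing a vertex according to $\mu/k$. While the current set has fewer than $k$ vertices, take its first vertex $v$, in a fixed order, that has fewer than $d$ neighbours in the set. Add a neighbour of $v$ chosen with probability proportional to $\mu$. The attempt fails if there is no such $v$.

Since $F$ is connected and $d$-regular, every nonempty proper subset of $Y$ contains such a vertex $v$, and $v$ has a neighbour in $Y$ outside the subset. So the attempt produces $Y$ with probability at least
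\[
 k^{-\one_{Y^*=\varnothing}}\prod_{y\in Y\setminus Y^*}\frac{\mu(y)}{2d}.
\]
If $Y^*=\varnothing$, then $\ln k\le|Y\setminus Y^*|$. By Gibbs' inequality, the third term is at most $(1+\ln(2d))\,\E|Y\setminus Y^*|\le\nu q$.
\end{proof}

The three claims give $\ln\Lambda\le-q/2+O(q/L)$. Since $q>0$, this is negative once $d_0$ is large enough, contradicting $\Lambda\ge1$. Hence $W=\varnothing$, and $G$ is a blowup of $F$ by Lemma~\ref{lem:localize}.
\end{proof}

\section{Exact results and sharpness}\label{sec:ind}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We first show that every weighting $\mu$ of every graph $G$ satisfies
\begin{equation}\label{eq:lag}
 \Lambda(G,\mu)\le\frac{k^k}{k^k-k}.
\end{equation}
We may assume that $G$ contains an induced copy of $F$ and that $\mu$ is optimal, with value $\Lambda$. By Theorem~\ref{thm:structure}, the support of $\mu$ induces a blowup of $F$. Let its parts have masses $v_1,\dots,v_k$. By Fact~\ref{fact:module}, each copy in the support lies in one part or has one vertex in every part. Lemma~\ref{lem:opt}(iii) therefore gives
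\[
 \Lambda\le\prod_iv_i+\Lambda\sum_i(v_i/k)^k .
\]
The expansion of $(\sum_iv_i)^k-\sum_iv_i^k$ has $k^k-k$ terms, whose geometric mean is $\prod_iv_i$ by symmetry. So $k^k-\sum_iv_i^k\ge(k^k-k)\prod_iv_i$, and~\eqref{eq:lag} follows.

Now let $G$ have $n\ge2$ vertices. Put $G_1=G$, and obtain $G_j$ from $G$ by substituting a copy of $G_{j-1}$ for every vertex. Then $I(F,G_j)\ge I(F,G)\,n^{k(j-1)}+n\,I(F,G_{j-1})$, and by induction
\begin{equation}\label{eq:power}
 I(F,G_j)\ge I(F,G)\cdot\frac{n^{jk}-n^j}{n^k-n}.
\end{equation}
Applying~\eqref{eq:lag} to the uniform weighting of $G_j$ gives $I(F,G_j)\le n^{jk}/(k^k-k)$. Letting $j\to\infty$, we obtain $I(F,G)\le(n^k-n)/(k^k-k)$. Taking $G=F$ in~\eqref{eq:power} shows that this bound is attained whenever the number of vertices is a power of $k$. The value of $i(F)$ follows.
\end{proof}

The examples for Proposition~\ref{prop:sharp} come from the symplectic antipodal covers of complete graphs (see~\cite{GH}). The idea of beating~\eqref{eq:PG} with a slightly larger symmetric host appears in~\cite{Exo,FSW}.

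\begin{proof}[\bf Proof of Proposition~\ref{prop:sharp}]
Let $p$ be a large prime and $j=\lfloor p/(2\ln p)\rfloor+2$. Fix a nondegenerate alternating form $\langle\cdot,\cdot\rangle$ on $\mathbb F_p^{2j}$. Let $G$ be the graph on $\mathbb F_p^{2j}\times\mathbb F_p$ in which $(v,a)$ and $(w,b)$ are adjacent if $v\ne w$ and $\langle v,w\rangle=a-b$. Call the sets $\{v\}\times\mathbb F_p$ \emph{fibres}, and obtain $F$ from $G$ by deleting the fibre of $0$.

The graph $F$ is regular of degree $d=p^{2j}-2$. The symplectic group and the shifts of the last coordinate act on it, and together they are transitive on its vertices. Two vertices in the same fibre have no common neighbour. For $v\ne w$, a common neighbour $(x,c)$ of $(v,a)$ and $(w,b)$ is determined by a solution $x\notin\{0,v,w\}$ of $\langle v-w,x\rangle=a-b$. So there are between $p^{2j-1}-3$ and $p^{2j-1}$ of them. Hence $F$ is connected, and $\lambda(F)\le(1+o(1))d/\ln d$ because $\ln d=(1+o(1))p$.

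The automorphisms $(v,a)\mapsto(v+u,a+\langle v,u\rangle)$ of $G$ are transitive on the fibres. So deleting any one of the $p^{2j}$ fibres leaves a copy of $F$. Since $G$ has $k+p$ vertices, its balanced blowups give
\[
 i(F)\ge p^{2j}\,\frac{k!}{(k+p)^k}\ge p^{2j}e^{-p}\,\frac{k!}{k^k}\ge p^2\,\frac{k!}{k^k}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Apart from enlarging the parameter $L$, the number of orbits enters the proof only in Claim~\ref{cl:describe}, where it pays for locating the root of each tree in $F$. We do not know whether this dependence is needed.

\begin{problem}
Are there constants $C$ and $d_0$ such that every connected $d$-regular graph $F$ with $d\ge d_0$ and $\lambda(F)\le d/(\ln d)^C$ attains equality in~\eqref{eq:PG}?
\end{problem}

For vertex-transitive graphs, Corollary~\ref{cor:main} and Proposition~\ref{prop:sharp} place the threshold for the codegree between $d/(\ln d)^{30}$ and $(1+o(1))d/\ln d$.

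\begin{problem}
Is there a constant $c>0$ such that $\lambda(F)\le cd/\ln d$ suffices in Corollary~\ref{cor:main}(i)?
\end{problem}

Our method needs the degree to be large. It says nothing about cycles, for which the conjecture of Pippenger and Golumbic remains open in the lengths not covered by~\cite{BHLP,cyc1,cyc2}. Also, the results of~\cite{FHL,FSW,KW} identify the extremal hosts of every order $n$. Theorem~\ref{thm:structure} describes all optimal weighted hosts, but we determine $I(F,n)$ exactly only when $n$ is a power of $k$. It would be interesting to know whether, under~\eqref{eq:hyp}, the iterated balanced blowups are the only extremal graphs for every $n$.

\end{document}
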